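\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{coro}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{os}[te]{Remark}
\newtheorem{ex}[te]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Kolmogorov's equations for semi-Markov processes]{A direct proof of Kolmogorov's integro-differential equations for semi-Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orsingher, Ricciuti and Toaldo showed that the backward equation of a stepped semi-Markov process is a Volterra integro-differential equation when the holding times are governed by state-dependent inverse subordinators. This note derives the equation by cutting the first holding time into the jumps of a subordinator and applying the compensation formula once. The argument needs no Laplace inversion, no semigroup theory and no differentiability of the solution. It covers every bounded measurable initial datum, whereas the regularity hypothesis of the original statement turns out to admit only stationary solutions. The evolutionary form of the equation follows from the same starting point.
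\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the processes of L\'evy \cite{levy} and Smith \cite{smith}, a particle follows a Markov chain and rests at each state for a time that need not be exponential. Conditioning on the first jump then gives an integral equation of renewal type in place of Kolmogorov's differential equation (Feller \cite{feller}). Non-local equations of another kind govern Markov processes time-changed by an independent inverse subordinator (Baeumer and Meerschaert \cite{bm}, Meerschaert and Scheffler \cite{ms}, Chen \cite{chen}, Meerschaert and Toaldo \cite{mt}; see \cite{survey} for a recent survey). Orsingher, Ricciuti and Toaldo \cite{ort} connected the two descriptions for stepped processes $X$ in which the subordinator depends on the current state. Their main result, \cite[Theorem 4.3]{ort}, states that $q(t,x)=\E^xu(X(t))$ solves
\begin{align}
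\frac{d}{dt}\int_0^t q(s,x)\,\bar\nu(t-s,x)\,ds-\bar\nu(t,x)\,u(x)\,=\,Gq(t,x),\qquad q(0,x)=u(x).
\label{volterra}
\end{align}
Here $\bar\nu(\cdot,x)$ is the tail of the L\'evy measure attached to the state $x$, and $G$ is the generator of the underlying Markov jump process. An evolutionary form is given in \cite[Theorem 4.5]{ort}. Statements of \cite{ort} are quoted throughout from its arXiv text.

The proof in \cite{ort} has two stages. First, the Feller semigroup of the pair (position, age) is used to show that $q$ is continuously differentiable in time, under a domain condition on $u$. Then the renewal equation is transformed with the help of the double Laplace transform of an inverse subordinator \cite[Corollary 3.5]{ms}, and the result is rearranged and inverted. Ricciuti and Toaldo \cite{rt} also argue by Laplace transforms, on countable state spaces. For processes that need not be stepped, Savov and Toaldo \cite{st} obtain \eqref{volterra} in the mild sense under Feller assumptions. Bio\v{c}i\'c and Toaldo \cite{bt} identify such equations as harmonic problems for a space-time process, with well-posedness to be settled case by case.

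The proof below replaces both stages by one computation. After conditioning on the first jump, the integral $\int_0^tGq(s,x)\,ds$ telescopes to an integral over a single holding time. That holding time is a sum of jumps of a subordinator, and averaging over these jumps produces the convolution with $\bar\nu$. Apart from the Poisson construction of subordinators and its compensation formula, only elementary integration is used. The condition on $u$ is never needed. This matters, because we show afterwards that it forces $Gu=0$. The time-change and limit theorems of \cite{ort} are not treated here.

The ingredients have precedents. A holding time is represented as a subordinator at an exponential time by Meerschaert, Nane and Vellaisamy \cite{mnv} and in \cite[Theorem 3.1]{ort}. Our use of the compensation formula is the classical one for first passage of subordinators \cite[Proposition III.2]{bertoin}. The idea of proving the integrated equation first and differentiating last appears in Chen \cite{chen}, for an independent time change. Chen's Lemma 2.1, proved there by Laplace transforms, is a fixed-time relative of identity \eqref{cut} below. The contribution of this note is to combine these ideas on the first holding time alone, where the dependence on the state plays no role.

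\section{Preliminaries}
\subsection{Subordinators}
\label{secsub}
Let $\nu$ be a measure on $(0,\infty)$ with
\begin{align*}
\int_0^\infty(w\wedge1)\,\nu(dw)<\infty,\qquad \nu((0,\infty))=\infty.
\end{align*}
Its tail $\bar\nu(r):=\nu((r,\infty))$ is integrable on every interval $(0,t)$. The driftless subordinator $\sigma$ with L\'evy measure $\nu$ is the sum of its jumps,
\begin{align}
\sigma(s)\,=\,\sum_{v\le s}\Delta\sigma(v),
\label{sumjumps}
\end{align}
and the points $(s,\Delta\sigma(s))$ with $\Delta\sigma(s)>0$ form a Poisson random measure of intensity $ds\,\nu(dw)$. The Laplace exponent of $\sigma$ is $f(\lambda)=\int_0^\infty(1-e^{-\lambda w})\,\nu(dw)$. Since $\nu$ is infinite, the paths are strictly increasing and unbounded. The inverse of $\sigma$ is $L(t):=\inf\{s\ge0:\sigma(s)\ge t\}$.

The compensation formula \cite[Section O.5]{bertoin} states that, for every Borel function $\Phi\ge0$,
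\begin{align}
\E\sum_{s:\,\Delta\sigma(s)>0}\Phi\big(s,\sigma(s-),\Delta\sigma(s)\big)\,=\,\E\int_0^\infty\!\!\int_0^\infty\Phi\big(s,\sigma(s),w\big)\,\nu(dw)\,ds.
\label{comp}
\end{align}

\subsection{A subordinator at an exponential time}
\label{secexp}
Let $\tau$ be exponential with rate $\theta>0$ and independent of $\sigma$, and put $J:=\sigma(\tau)$. We have $\sigma(s)<t$ for $s<L(t)$ and $\sigma(s)>t$ for $s>L(t)$, while $P(\tau=L(t))=0$. Therefore
\begin{align}
P(J>t)\,=\,\E e^{-\theta L(t)},\qquad P(J=t)\,=\,0,\qquad t\ge0.
\label{lawJ}
\end{align}

\section{Stepped semi-Markov processes}
\label{secmodel}
We work with the processes of \cite[Theorem 4.3]{ort}. Let $h(x,dy)$ be a probability kernel on a measurable space $\cS$, and let $\theta:\cS\to(0,\infty)$ be measurable. To each $x\in\cS$ attach a subordinator $\sigma^x$ as in Section \ref{secsub}, with L\'evy tail $\bar\nu(\cdot,x)$ and inverse $L^x$, such that
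\begin{align*}
\overline F_x(t)\,:=\,\E e^{-\theta(x)L^x(t)}
\end{align*}
is measurable in $x$.

Under $P^x$, let $(X_n)_{n\ge0}$ be a Markov chain with kernel $h$ started at $x$. Given the chain, the holding times $J_0,J_1,\dots$ are independent, and $J_n$ has survival function $\overline F_{X_n}$. Put $T_0=0$, $T_n=J_0+\dots+J_{n-1}$ and
\begin{align*}
X(t)\,=\,X_n,\qquad T_n\le t<T_{n+1}.
\end{align*}
As in \cite{ort}, the process is assumed to be stepped: $T_n\to\infty$ almost surely under every $P^x$.

By construction the process restarts at its first jump. That is, under $P^x$ the sequence $(X_n,J_n)_{n\ge1}$ is independent of $J_0$, and given $X_1=y$ it has the law of $(X_n,J_n)_{n\ge0}$ under $P^y$.

Let $B_b(\cS)$ be the space of bounded measurable functions, with the sup-norm $\|\cdot\|$. In \cite{ort} the topology of $\cS$ is discrete and this space is denoted by $C_b(\cS)$. For $u\in B_b(\cS)$ define
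\begin{align*}
Gu(x)\,:=\,\theta(x)\int_{\cS}\big(u(y)-u(x)\big)\,h(x,dy),\qquad q(t,x)\,:=\,\E^xu(X(t)).
\end{align*}
In the expression $Gq(t,x)$, the operator acts on the space variable.

\section{The Kolmogorov equations}
\subsection{The backward equation}
In \cite[Theorem 4.3]{ort}, equation \eqref{volterra} is stated for continuous tails $\bar\nu(\cdot,x)$ and for bounded $u$ satisfying a further condition, which is recalled in Section \ref{secrem}. The next theorem contains that statement.

\begin{te}
\label{main}
Let $X$ be as in Section \ref{secmodel}, let $u\in B_b(\cS)$ and let $x\in\cS$. Then $q(\cdot,x)$ and $Gq(\cdot,x)$ are continuous on $[0,\infty)$, $q(0,x)=u(x)$, and
\begin{align}
\int_0^t\big(q(s,x)-u(x)\big)\,\bar\nu(t-s,x)\,ds\,=\,\int_0^tGq(s,x)\,ds,\qquad t\ge0.
\label{integrated}
\end{align}
In particular the left-hand side is continuously differentiable in $t$, and \eqref{volterra} holds at every $t>0$ at which $\bar\nu(\cdot,x)$ is continuous.
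\end{te}

\begin{proof}
Write $\theta,\sigma,\bar\nu$ for $\theta(x),\sigma^x,\bar\nu(\cdot,x)$, and let $J=\sigma(\tau)$ be as in Section \ref{secexp}. By \eqref{lawJ}, under $P^x$ the variable $J_0$ has the law of $J$, which has no atoms. Since $J_0$ is independent of $T_n-J_0$, we get $P^x(T_n=t)=0$ for $n\ge1$ and $t\ge0$. Thus $q(0,x)=u(x)$, and $X$ is almost surely constant near any fixed time. Dominated convergence shows that $q(\cdot,x)$ is continuous for every $x$, and then that $Gq(\cdot,x)$ is continuous.

Define a function $g$ on $\mathbb R$, bounded by $2\|u\|$, by
\begin{align*}
g(s):=\int_{\cS}q(s,y)\,h(x,dy)-u(x)\quad(s\ge0),\qquad g(s):=0\quad(s<0).
\end{align*}
The process stays at $x$ until time $J_0$ and then restarts from $X_1$. Hence, for $s\ge0$,
\begin{align}
q(s,x)-u(x)\,=\,\E g(s-J),\qquad\text{and so}\qquad Gq(s,x)\,=\,\theta\,\E\big[g(s)-g(s-J)\big].
\label{first}
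\end{align}
Because $g$ vanishes on $(-\infty,0)$, the integral of the second identity telescopes:
\begin{align}
\int_0^tGq(s,x)\,ds\,=\,\theta\,\E\int_{t-J}^tg(s)\,ds\,=\,\theta\,\E\int_0^Jg(t-r)\,dr.
\label{tele}
\end{align}

By \eqref{sumjumps}, the disjoint intervals $(\sigma(s-),\sigma(s))$, $s\le\tau$, fill $[0,J]$ up to a Lebesgue null set. Cut the last integral along these intervals and use $P(\tau\ge s)=e^{-\theta s}$. This gives the first line of
\begin{align}
\theta\,\E\int_0^Jg(t-r)\,dr
\,&=\,\E\sum_{s}\theta e^{-\theta s}\int_0^{\Delta\sigma(s)}g\big(t-\sigma(s-)-r\big)\,dr\notag\\
&=\,\E\int_0^\infty\theta e^{-\theta s}\int_0^\infty\bar\nu(r)\,g\big(t-\sigma(s)-r\big)\,dr\,ds\notag\\
&=\,\int_0^t\bar\nu(r)\,\E g(t-r-J)\,dr.
\label{cut}
\end{align}
The second line is \eqref{comp}, with the integrals in $w$ and $r$ exchanged. The third line is the definition of $J$; the integrand vanishes for $r>t$. By Tonelli's theorem each step is valid for the positive and negative parts of $g$, and for these the left-hand side is at most $2\theta t\|u\|$. So \eqref{cut} holds for $g$.

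By \eqref{first}, $\E g(t-r-J)=q(t-r,x)-u(x)$ for $r\le t$. Thus \eqref{tele} and \eqref{cut} give \eqref{integrated}. Differentiating \eqref{integrated} gives \eqref{volterra}, since $\frac{d}{dt}\int_0^t\bar\nu(r)\,dr=\bar\nu(t)$ at the continuity points of $\bar\nu$.
\end{proof}

\begin{os}
If $\sigma^x$ has Laplace exponent $\lambda^{\alpha(x)}$ with $\alpha(x)\in(0,1)$, then $\bar\nu(t,x)=t^{-\alpha(x)}/\Gamma(1-\alpha(x))$. In this case \eqref{volterra} is the variable order Caputo equation $\partial_t^{\alpha(x)}q=Gq$.
\end{os}

\begin{ex}[Countable state spaces]
\label{excount}
Let $\cS$ be countable and let $u$ be the indicator of a state $j$. Theorem \ref{main} shows that the transition probabilities $\pi_{ij}(t)=P^i(X(t)=j)$ satisfy, for all $t\ge0$,
\begin{align*}
\frac{d}{dt}\int_0^t\big(\pi_{ij}(s)-\delta_{ij}\big)\,\bar\nu(t-s,i)\,ds\,=\,\theta(i)\sum_{k\in\cS}h(i,\{k\})\big(\pi_{kj}(t)-\pi_{ij}(t)\big).
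\end{align*}
\end{ex}

\subsection{The evolutionary form}
In \eqref{tele} we integrated \eqref{first} against Lebesgue measure. It also telescopes against the potential measure
\begin{align*}
U(A,x)\,:=\,\E\int_0^\infty\mathbf 1_A\big(\sigma^x(s)\big)\,ds,
\end{align*}
and this yields the equation of \cite[Theorem 4.5]{ort}. The computation is the usual proof of the resolvent identity for $\sigma^x$.

\begin{te}
\label{evol}
Under the assumptions of Theorem \ref{main},
\begin{align}
q(t,x)\,=\,u(x)+\int_{[0,t]}Gq(t-r,x)\,U(dr,x),\qquad t\ge0.
\label{potential}
\end{align}
In particular, if $U(\cdot,x)$ has a density $u^f(\cdot,x)$, then
\begin{align}
\frac{d}{dt}q(t,x)\,=\,\frac{d}{dt}\int_0^tGq(s,x)\,u^f(t-s,x)\,ds
\label{evoleq}
\end{align}
at every $t$ at which either derivative exists.
\end{te}

\begin{proof}
Keep the notation of the previous proof. The integrals below converge absolutely, because $U([0,t],x)\le\int_0^\infty\E e^{t-\sigma(s)}\,ds=e^t/f(1)<\infty$. The process $\sigma(\tau+\cdot)-J$ is a copy of $\sigma$ independent of $J$. Hence \eqref{first} gives
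\begin{align*}
\int_{[0,t]}Gq(t-r,x)\,U(dr,x)
\,&=\,\theta\,\E\int_0^\infty\Big[g\big(t-\sigma(s)\big)-g\big(t-\sigma(\tau+s)\big)\Big]\,ds\\
&=\,\theta\,\E\int_0^\tau g\big(t-\sigma(s)\big)\,ds\,=\,\int_0^\infty\theta e^{-\theta s}\,\E g\big(t-\sigma(s)\big)\,ds.
\end{align*}
The last expression is $\E g(t-J)=q(t,x)-u(x)$, which proves \eqref{potential}. The two functions differentiated in \eqref{evoleq} therefore differ by a constant.
\end{proof}

\section{Some remarks on the initial datum and the sup-norm}
\label{secrem}
Let $\Pi_t^su(x)$ be the mean of $u(X(t))$ when the process has already spent a time $s$ at its initial state $x$, so that $\Pi_t^0u(x)=q(t,x)$. Theorems 4.3 and 4.5 of \cite{ort} impose, through Proposition 4.2 there, the condition
\begin{align}
t^{-1}\big(\Pi_t^su(x)-u(x)\big)\ \text{ converges in } C_b(\cS\times[0,\infty))\text{ as }t\downarrow0.
\label{domain}
\end{align}
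It was not used above. One may also wish to read the equations in the Banach space $B_b(\cS)$ rather than pointwise. Part (1) of the next result shows that the statements of \cite{ort} follow in this reading too, including the existence of the derivatives in \eqref{evoleq}. Part (2) gives a sup-norm version of the backward equation for arbitrary data. Put
\begin{align*}
\omega(\delta)\,:=\,\sup_{x\in\cS}\,\sup_{t\ge0}\,\big(\overline F_x(t)-\overline F_x(t+\delta)\big).
\end{align*}

\begin{coro}
Let $u\in B_b(\cS)$.
\begin{enumerate}
\item If \eqref{domain} holds, then $Gu=0$ and $q(t,\cdot)=u$ for all $t$. Both sides of \eqref{integrated} and of \eqref{potential} are then constant in $t$, hence differentiable in norm.
\item If $\theta$ is bounded and $\omega(\delta)\to0$ as $\delta\downarrow0$, then the left-hand side of \eqref{integrated} belongs to $C^1([0,\infty),B_b(\cS))$, and its derivative is $Gq(t,\cdot)$.
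\end{enumerate}
\end{coro}

\begin{proof}
For (1), take $s=0$ in \eqref{domain} and apply Lemma \ref{lemstat}. In case (2) the operator $G$ is bounded, so $t\mapsto Gq(t,\cdot)$ is continuous in norm by Lemma \ref{lemnorm}. The difference quotients of the right-hand side of \eqref{integrated} then converge uniformly in $x$.
\end{proof}

\begin{os}
Part (1) shows that \eqref{domain} generally excludes the indicators of Example \ref{excount}. In the fractional case the obstruction is familiar: the Mittag-Leffler survival function $E_\alpha(-\theta t^\alpha)$ is not differentiable at $t=0$ (see, e.g., \cite[Section 2.2]{mt}).
\end{os}

\section{Auxiliary results}
The following two lemmas are used only in Section \ref{secrem}.

\begin{lem}
\label{lemstat}
Let $u\in B_b(\cS)$ and suppose that, for each $x$, $q(t,x)-u(x)=O(t)$ as $t\downarrow0$. Then $Gu=0$ and $q(t,\cdot)=u$ for all $t\ge0$.
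\end{lem}

\begin{proof}
As $t\downarrow0$, the left-hand side of \eqref{integrated} is $O\big(t\int_0^t\bar\nu(r,x)\,dr\big)=o(t)$, while the right-hand side is $t\,Gu(x)+o(t)$. Hence $Gu=0$.

Let $\mathcal F_n$ be generated by $X_0,J_0,\dots,X_n,J_n$. The conditional law of $X_{n+1}$ given $\mathcal F_n$ is $h(X_n,\cdot)$. Since $Gu=0$ and $\theta>0$, the sequence $u(X_n)$ is a bounded martingale. The index $N=\min\{n:T_{n+1}>t\}$ is an almost surely finite stopping time, and $X(t)=X_N$. Optional stopping gives $q(t,x)=u(x)$.
\end{proof}

\begin{lem}
\label{lemnorm}
If $\omega(\delta)\to0$ as $\delta\downarrow0$, then $t\mapsto q(t,\cdot)$ is continuous in norm for every $u\in B_b(\cS)$.
\end{lem}

\begin{proof}
Choose $\delta_0>0$ with $\omega(\delta_0)\le1/2$. Then $\E^ye^{-J_0}\le\rho:=(1+e^{-\delta_0})/2<1$ for all $y$, and therefore $P^x(T_n\le a)\le e^a\rho^n$ for $a>0$. For $k\ge1$, the independence of $J_0$ and $T_k-J_0$ gives $P^x(t<T_k\le t+\delta)\le\omega(\delta)$. Hence, for $0\le t<t+\delta\le a$ and $n\ge1$,
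\begin{align*}
|q(t+\delta,x)-q(t,x)|\,&\le\,2\|u\|\,P^x\big(t<T_k\le t+\delta\text{ for some }k\ge1\big)\\
&\le\,2\|u\|\big(n\,\omega(\delta)+e^a\rho^n\big).
\end{align*}
The bound does not depend on $x$ or $t$. Let $\delta\to0$ and then $n\to\infty$.
\end{proof}

\end{document}
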